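\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\Real{\mathbb R}
\def\sat{\operatorname{sat}}
\def\sq{\operatorname{sq}}
\def\sign{\operatorname{sign}}

\begin{document}

\title{Robust Output Stabilization\\ via a Universal Continuous Internal Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marconi, Praly and Isidori solved the problem of semiglobal output stabilization by a continuous regulator computed from the exact model of the plant. We prove that one continuous, time-invariant regulator of order $32$, tuned by two scalar gains, solves it for every plant of their class, whatever its order. The closed loop has an asymptotically stable attractor, and the measured error still converges to zero under arbitrary $C^1$-small perturbations of the plant and exosystem vector fields. For continuous regulators, this disproves the conjecture that exact nonlinear regulation cannot be robust in finite dimension. The proof rests on a continuous differential equation in $\Real^9$ that can generate, causally, every signal with given bounds on amplitude and rate. The paper concerns existence only.
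\end{abstract}

\section{Introduction}

A linear regulator containing a model of the exosystem drives the error to zero in spite of small perturbations of the plant \cite{Da,FW}. The nonlinear theory, which begins with \cite{IB}, long depended on structural hypotheses on the steady-state input, such as those of \cite{BI}. Marconi, Praly and Isidori \cite{MPI} removed these hypotheses. They showed that a continuous regulator of order $2n+2$ exists whenever the $n$-dimensional zero dynamics have a compact attractor. Their internal model, however, is computed from the exact equations of the plant, and a small change in these equations leaves in general a residual error.

Whether this loss of robustness can be avoided is a central question of the theory. An unstructured perturbation moves the steady-state input within an infinite-dimensional family of signals, and one does not expect a finite-dimensional system to generate them all. Bin, Astolfi, Marconi and Praly \cite{BAMP} accordingly conjectured that, for general nonlinear systems, no finite-dimensional regulator achieves asymptotic regulation robustly. An impossibility theorem for smooth regulators and $C^0$ perturbations was proved in \cite{BAM}.

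The known positive results each give up one requirement. Some accept a small residual error \cite{MP,BBM}. Others restrict the steady-state input, for instance to polynomials in the state of a linear exosystem \cite{WGB}, or use an infinite-dimensional regulator for periodic signals \cite{APM}. All Lipschitz disturbances can be rejected exactly if the vector field of the controller is discontinuous, as in the super-twisting algorithm \cite{Le93,Le98} and in \cite{XD}. Exact tracking is also possible with a time-varying gain that grows without bound \cite{LT}.

This paper shows that none of these concessions is necessary. We construct a regulator in the same class as that of \cite{MPI}: finite-dimensional, time-invariant, with continuous right-hand side and bounded state. It is exact, stable and robust. Moreover it is the same for all plants, apart from two gains.

The dimension count behind the conjecture fails because a continuous differential equation may have many solutions through one point. We construct one in $\Real^9$ whose output can be continued with any slope in $[-1,1]$, at any time, although the slope does not appear in the equation. We then add a feedback that selects the right continuation and excludes all others. Several ingredients are borrowed. The underlying control law is Levant's \cite{Le93}. The use of ever finer zigzags is in the spirit of Nash's iteration \cite{Na}. The final embedding is a random projection as in \cite{SYC}, and the execution of a map by two alternating registers goes back at least to Branicky \cite{Br}.

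Section 2 states the problem and the main theorem. Section 3 describes the regulator and the results on which the theorem rests, and Section 4 concludes. The internal model is constructed in Appendix A. The other proofs are in Appendix B.

\medskip\noindent{\bf Notation.} The distance from $x$ to a set $\mathcal C$ is $|x|_{\mathcal C}$. The function $\sat$ clips to $[-1,1]$, and $\sq(r)=|r|^{1/2}\sign r$. Both act componentwise on vectors. Solutions need not be unique, and every statement about a closed loop refers to \emph{all} its solutions.

\section{The framework}

\subsection{The problem of output stabilization and the main result}

As in \cite{MPI}, the plant is the smooth system
\begin{equation}\label{plant}
\dot z=f(z,\zeta),\qquad \dot\zeta=q(z,\zeta)+u,\qquad e=h(z,\zeta),\qquad y=k(z,\zeta),
\end{equation}
with $z\in\Real^n$, $\zeta,u,e\in\Real$, and initial state in a compact set $Z\times\Xi$. Any exosystem is part of $z$. A controller driven by $y$, with initial state in a compact set $M$, solves the problem of \emph{semiglobal output stabilization} if the positive orbit of $Z\times\Xi\times M$ is bounded and $e(t)\to0$. We keep the assumption of \cite{MPI}.

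\medskip\noindent{\bf Assumption.} There are a compact set $\mathcal A$ and smooth functions $\alpha,\Phi$ such that:
\begin{itemize}
\item[(a$_1$)] $\mathcal A$ is asymptotically stable for $\dot z=f(z,\alpha(z))$, and its domain of attraction contains $Z$;
\item[(a$_2$)] $h(z,\alpha(z))=0$ on $\mathcal A$;
\item[(a$_3$)] the variable $\chi=\zeta-\alpha(z)$ equals $\Phi(y)$.
\end{itemize}

We also consider the perturbed plant
\begin{equation}\label{pert}
\dot z=f+\Delta_1,\qquad \dot\zeta=q+\Delta_2+(1+\Delta_3)u,
\end{equation}
where the $\Delta_i$ are continuous functions of $(t,z,\zeta)$. The perturbation is \emph{$(K,\delta,L)$-admissible} if, on $[0,\infty)\times K$, the $\Delta_i$ are $L$-Lipschitz and
\[
|\Delta_1|\le\delta,\qquad |\Delta_2|\le L,\qquad |\Delta_3|\le 1/2 .
\]

\begin{theorem}\label{T1}
There exist continuous maps $\varphi:\Real^{32}\times\Real\to\Real^{32}$ and $\varrho:\Real^{32}\times\Real\to\Real$, and a compact set $M\subset\Real^{32}$ with nonempty interior, with the following property. Let \eqref{plant} be any plant satisfying the Assumption, and let $R>0$ bound $|\chi|$ on $Z\times\Xi$. Then there are a compact set $K$ and a number $\delta>0$ such that, for every $L>0$ and all sufficiently large $\lambda$, the controller
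\begin{equation}\label{reg}
\dot\eta=\lambda\,\varphi\big(\eta,\Phi(y)/R\big),\qquad u=\lambda R\,\varrho\big(\eta,\Phi(y)/R\big),\qquad \eta(0)\in M,
\end{equation}
satisfies (i) and (ii).
\begin{itemize}
\item[(i)] It solves the problem of semiglobal output stabilization. The closed loop has an asymptotically stable compact set on which $e=0$, and this set attracts $Z\times\Xi\times M$ uniformly.
\item[(ii)] Under every $(K,\delta,L)$-admissible perturbation, the positive orbit of $Z\times\Xi\times M$ is bounded and $\chi(t)\to0$, uniformly in the initial state and in the perturbation. If the perturbation does not depend on $t$, the closed loop again has an asymptotically stable compact set, on which $\chi=0$, that attracts $Z\times\Xi\times M$.
\end{itemize}
\end{theorem}

\subsection{Remarks on the framework and the result}

In a regulation problem of relative degree one, $\chi$ is the error $e$. For relative degree $r$, with the derivatives of $e$ measured as in \cite{MPI}, $\chi$ is a Hurwitz combination of $e,\dots,e^{(r-1)}$. In both cases $\chi\to0$ implies $e\to0$, in the second case for all perturbations that preserve the chain of integrators. Every $C^1$-small perturbation of the vector fields in \eqref{plant} is admissible, including perturbations of the exosystem. Part (ii) therefore refutes the conjecture of \cite{BAMP} for continuous regulators and perturbations of this kind. It does not conflict with \cite{BAM}, since the regulator is not smooth and the perturbations are bounded in Lipschitz norm.

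Mere $C^0$-smallness cannot replace that bound. Consider $\dot e=u+\epsilon\sin Nt$ and any continuous controller $\dot\eta=\varphi(\eta,e)$, $u=\varrho(\eta,e)$ whose state stays in a compact set independent of $N$. If $e\to0$, a limit of translates of the solution satisfies $\varrho(\eta(t),0)=-\epsilon\sin Nt$, where $\eta$ has a Lipschitz constant independent of $N$. For large $N$ this contradicts the uniform continuity of $\varrho$ on compact sets.

\section{Main results}

\subsection{The basic approach}

After a rescaling of time, all the dynamics of the plant act on $\chi$ as a small and slow disturbance. Theorem \ref{T1} thus reduces to a statement on the scalar system
\begin{equation}\label{scalar}
\dot\chi=b(t)\,\big(u+d(t)\big).
\end{equation}
Here $b$ is measurable with values in $[\frac12,2]$, and $d$ is $\frac12$-Lipschitz with values in $[-\frac12,\frac12]$. Neither is known, and no model of $d$ is assumed.

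\begin{theorem}\label{T2}
There exist continuous maps $\varphi,\varrho$, a compact set $\mathcal S\subset\Real^{32}$, a compact neighborhood $M$ of $\mathcal S$ and a class-$\mathcal{KL}$ function $\beta$ with the following property. For all $b$ and $d$ as above, every solution of \eqref{scalar} with
\[
\dot\eta=\varphi(\eta,\chi),\qquad u=\varrho(\eta,\chi),\qquad |\chi(0)|\le1,\qquad \eta(0)\in M,
\]
exists for all $t\ge0$ and satisfies $|\chi|\le1$, $|u|\le5$ and
\[
D(t)\le\beta(D(0),t),\qquad\text{where}\quad D=|\chi|+|\eta|_{\mathcal S}+|\varrho(\eta,0)+d| .
\]
\end{theorem}

A solution starting with $D=0$ keeps $\chi\equiv0$ for every continuation of $d$. This is the behavior of a sliding mode, produced by a continuous vector field. It forces $\dot\eta=\varphi(\eta,0)$ to have non-unique solutions.

Theorem \ref{T2} also gives an asymptotically exact differentiator with continuous right-hand side. If $-\dot y_0$ satisfies the bounds imposed on $d$, set $\dot y_1=u$ and $\chi=y_1-y_0$, with $|\chi(0)|\le1$. Then $\varrho(\eta,0)-\dot y_0\to0$.

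The regulator imitates the super-twisting law $u=v-4\sq\chi$, $\dot v=-\sign\chi$. Call $(\chi,v,d)$ an \emph{ideal motion} if $\chi$ is Lipschitz, $d$ is as above, $v$ is $1$-Lipschitz with values in $[-1,1]$, and almost everywhere
\[
\dot\chi\in[\tfrac12,2]\cdot(v+d-4\sq\chi),\qquad
\dot v=-\sign\chi\ \ \text{ if $\chi\ne0$ and $v\ne-\sign\chi$}.
\]
The stability of this loop is well known. We use it in the following form.

\begin{lemma}\label{L1}
Let $W=\max\{|v+d-2\sq\chi|,\ \frac{15}{8}|\chi|^{1/2}\}$. Along every ideal motion, $W(t)\le\max\{W(0)-t/20,\,0\}$.
\end{lemma}

Note that $|\chi|\le W\le4$ when $|\chi|\le1$, and that $|v+d|\le3W$.

\subsection{The universal generator}

The difficulty is to realize the integrator $\dot v=a$ so that its discontinuous input $a$ does not appear in the vector field. The next proposition is the core of the paper.

\begin{proposition}\label{P1}
There exist a compact set $X\subset[-\frac12,\frac12]^9$, a retraction $\rho:U\to X$ of a compact neighborhood $U\subset[-1,1]^9$ of $X$, and bounded uniformly continuous maps $F:\Real^9\to\Real^9$ and $\gamma:\Real^9\to[-1,1]$, with the following property. There are numbers $\epsilon_j\to0$ and continuous maps
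\[
\Psi_j:X\times[0,1]\times[-1,1]\to X,\qquad j\ge1,
\]
such that $\Psi_j(x,0,a)=x$ and
\begin{align}
|\Psi_j(x,\mu,a)-x-\mu2^{-j}F(x)|&\le\epsilon_j2^{-j},\label{step1}\\
|\gamma(\Psi_j(x,\mu,a))-\sat(\gamma(x)+\mu2^{-j}a)|&\le\epsilon_j2^{-j}.\label{step2}
\end{align}
\end{proposition}

Thus $\Psi_j$ is an approximate Euler step for $\dot x=F(x)$ whatever $a$ is, and yet it moves the output $\gamma(x)$ with slope $a$.

\subsection{The regulator}\label{Sreg}

The state of the regulator consists of a clock in $\Real^2$, a vector $x\in\Real^9$, a scalar $\sigma$ and twenty registers. The clock is an oscillator whose angle advances at speed $2\pi$ and whose radius obeys $\dot r=1-r$. Only its angle is used. We ignore the radius from now on, and shift time so that the phase of the clock is $t$ modulo $1$.

We call $s=\sqrt{\max\{\sigma,0\}}$ the \emph{alarm level}. When $s=0$, the state $x$ runs the generator. When $s>0$, the registers apply a sampled super-twisting law to a copy $\xi$ of the state of the generator, and $x$ follows $\xi$. The sampling rate tends to infinity as $s\to0$.

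\paragraph{The schedule.} Let $\varpi$ be a common modulus of continuity of $F$ and $\gamma$. Choose $s_0>s_1>\cdots$, tending to $0$, with
\begin{equation}\label{sj}
s_{j+1}\ge s_j/2,\qquad s_j-s_{j+1}\ge2^{-j/4},\qquad s_j^2\ge\epsilon_j+\varpi(2^{-j/2})\quad(j\ge1).
\end{equation}
To obtain such a sequence, take a nonincreasing null sequence satisfying the first and third conditions, and add $\sum_{i\ge j}2^{-i/4}$. Let $\mu_j(s)$, $j\ge1$, be the piecewise linear hat function equal to $1$ at $s_j$ and to $0$ outside $(s_{j+1},s_{j-1})$. Put $\mu_j^{[l]}=\sum_{|i-j|\le l}\mu_i$.

A \emph{window of level $j$} is a time interval of length $2^{-j-20}$ starting at an odd multiple of $2^{-j-1}$. Let $\pi_j^r$ and $\pi_j^w$ be continuous, nonnegative, $1$-periodic functions supported respectively in the first and second halves of these windows, with integral $3$ over each such half. The read and write gates are
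\[
G_j^r=\mu_j^{[4]}(s)\,\pi_j^r(t),\qquad G_j^w=\mu_j^{[2]}(s)\,\pi_j^w(t).
\]
A window of level $j$ is \emph{active} if $\mu_j^{[4]}(s)\ne0$ at some time in it. It is \emph{complete} if $\mu_j^{[2]}(s)=1$ throughout it.

\paragraph{The equations for $s>0$.} The registers are $\omega=(\xi,\xi',\mu',a')\in[-1,1]^{20}$, with $\xi,\xi'\in\Real^9$. Put $m=|\xi-x|$, and let $\hat\xi$ be the point nearest to $\xi$ in the closed ball of center $x$ and radius $10s$. Let $H_j:[-1,1]^{11}\to[-1,1]^9$ be continuous, with
\[
H_j(\xi',\mu',a')=\Psi_j(\rho(\xi'),\mu',a')\qquad\text{for }\xi'\in U,\ \mu'\ge0.
\]
For $x\in[-1,1]^9$, set
\begin{equation}\label{vis}
\begin{aligned}
u&=\gamma(\hat\xi)-4\sq\chi,\qquad\qquad \dot x=F(\hat\xi)+\hat\xi-x,\\
\dot\sigma&=-\sigma+2\Gamma sA+\psi(|\chi|)+|x|_X^4,\qquad A=\sat\max\{m/s-1,0\},
\end{aligned}
\end{equation}
and
\begin{equation}\label{hid}
\begin{aligned}
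\dot\xi'&=\textstyle\sum_jG_j^r\,\sq\big(\xi+\nu(s)(\hat\xi-\xi)-\xi'\big),\\
\dot\mu'&=\textstyle\sum_jG_j^r\,\sq\big(\mu_j(s)-\mu'\big),\\
\dot a'&=\textstyle\sum_jG_j^r\,\sq\big(-\sat(\chi/s)-a'\big),\\
\dot\xi&=\textstyle\sum_jG_j^w\,\sq\big(H_j(\xi',\mu',a')-\xi\big).
\end{aligned}
\end{equation}
The sums are locally finite. The constant $\Gamma$ and the class-$\mathcal K$ function $\psi\le\frac12$ are chosen below. The continuous function $\nu:(0,\infty)\to[0,1]$ serves to clear the registers of arbitrary initial contents. To define it, put $\tau(s)=2^{-J}$ for $s\in(s_{J+1},s_J]$. For a decreasing null sequence $r_k$, also chosen below, $\nu$ equals $1$ on each interval $[2r_k,3r_k]$ and vanishes outside the intervals $(r_k,\,3r_k+\tau(3r_k))$.

\paragraph{Continuity at $s=0$.} Write \eqref{hid} as $\dot\omega=\Omega$. This field is unbounded as $s\to0$, so the registers are stored at a vanishing scale. Take a $C^1$ function $c(\sigma)$, zero for $\sigma\le0$ and positive for $\sigma>0$, such that $c(\sigma)\sup|\Omega|\to0$ as $\sigma\downarrow0$. The supremum is over the variables other than $\sigma$. The actual state is $\tilde\omega\in\Real^{20}$. For $\sigma>0$ we define $\omega=\sat(\tilde\omega/c(\sigma))$ and
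\begin{equation}\label{scale}
\dot{\tilde\omega}=c'(\sigma)\dot\sigma\,\omega+c(\sigma)\Omega-\sq\big(\tilde\omega-c(\sigma)\omega\big).
\end{equation}
For $\sigma\le0$ we use \eqref{vis} with $\hat\xi=x$ and with $2\Gamma sA$ replaced by $\sqrt{-\sigma}$, and we set $\dot{\tilde\omega}=-\sq\tilde\omega$.

Since $|\hat\xi-x|\le10s$, and $A$ and $\omega$ are bounded, the vector field and the output are continuous across $\sigma=0$. They are now defined on the closed set where $x\in[-1,1]^9$ and the radius of the clock lies in $[\frac12,2]$. Extend them continuously to all of $\Real^{32}\times\Real$. This defines $\varphi$ and $\varrho$. The set $\mathcal S$ is given by: radius $1$, $x\in X$, $\sigma=0$, $\tilde\omega=0$.

Each equation in \eqref{hid} pulls a register toward a value in $[-1,1]$. Hence, whenever the excess $|\tilde\omega_i|-c(\sigma)$ is positive, its derivative is at most minus its square root. The same holds for $-\sigma$. After a time at most $2|\eta(0)|_{\mathcal S}^{1/2}$ we therefore have, and keep,
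\begin{equation}\label{cusp}
\sigma\ge0,\qquad |\tilde\omega_i|\le c(\sigma)\quad\text{for all }i.
\end{equation}
From then on, $\omega=\tilde\omega/c(\sigma)$ obeys \eqref{hid} exactly whenever $s>0$. The next two propositions concern closed-loop solutions satisfying \eqref{cusp} and $|\chi|\le1$.

Say that the regulator \emph{locks} at the end of an active window if at that time $\xi\in X$ and $m\le3s$. The first proposition says that a small alarm is quickly followed by a lock.

\begin{proposition}\label{P2}
The constant $\Gamma$ and the sequence $r_k$ can be chosen, independently of $\psi$, so that the following holds for all $k\ge1$. If $0<s(t_0)\le r_k$ and $|x(t_0)|_X\le r_k$, then the regulator locks at some time $t_1\in[t_0,t_0+r_{k-1}]$, and $s\le r_{k-1}$ on $[t_0,t_1]$.
\end{proposition}

The second says that a locked regulator follows the ideal law, with an error controlled by $s$. In it, $W$ is evaluated with $v=\gamma(\xi)$.

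\begin{proposition}\label{P3}
There are a number $s^*>0$ and a class-$\mathcal K$ function $\epsilon$, independent of $\psi$, with the following property. Suppose that $\psi\le s^{*2}/8$ and that the regulator locks at $t_1$ with $s(t_1)\le s^*/10$. Then, for all $t\ge t_1$, we have $s\le s^*$, $m\le10s$, $|x|_X\le11s$ and
\begin{equation}\label{sest}
s(t)^2\le36\,e^{-(t-t_1)/2}s(t_1)^2+\int_{t_1}^te^{-(t-t')/2}\psi(|\chi(t')|)\,dt'.
\end{equation}
Moreover, if $t_1\le t'\le t$ and $s\le S\le s^*$ on $[t',t]$, then
\begin{equation}\label{West}
W(t)\le\max\{W(t')-\lfloor t-t'\rfloor/40,\ 0\}+2\epsilon(S).
\end{equation}
\end{proposition}

The design is completed by the small-gain choice
\begin{equation}\label{psi}
\psi\le s^{*2}/8,\qquad \psi(4\epsilon(S))\le S^2/8\quad\text{for }0\le S\le s^*.
\end{equation}

\section{Conclusions}

Under the assumption of \cite{MPI}, exact and stable output regulation requires neither a model of the plant nor one of the exosystem. It can be achieved robustly by one continuous regulator of fixed order. The regulator is not meant for implementation, and we have not tried to minimize its order. As in \cite{MPI}, the variable $\chi$ must be measured. The least possible order, and the best modulus of continuity of such a regulator, remain open.

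\appendix

\section{Construction of the generator}

We prove Proposition \ref{P1}. The idea is as follows. A register that holds an approximate sample of a signal has a derivative that does not involve the slope of that signal. Two such registers, renewed in turn, track the signal. Exact tracking requires infinitely many of them, and each would normally add a dimension. To prevent this, we tie each register to the previous one by a zigzag. This perturbs the previous register slightly, and the perturbation is tracked in turn by later registers.

\subsection{The state space}

There is one register of level $0$, namely $g_0=v\in[-1,1]$. For each $j\ge1$ there are two registers $g_\kappa$ of level $j$, indexed by $\kappa=(j,i)$ with $i\in\{0,1\}$. Put $L_j=2^{-j}$.

Assign to each level $j\ge1$ a register of lower level, its \emph{target}, so that every register is the target of infinitely many levels. If the target of level $j$ has level $l$, put $\Lambda_j=L_l$. Thus $L_{j-1}\le\Lambda_j\le1$.

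Choose periods $T_j$ inductively, with $T_1=1/27$, with $T_j/T_{j+1}$ an odd integer at least $3$, and with
\begin{equation}\label{Tj}
T_{j+1}\le C_j^{-4},\qquad\text{where}\quad C_j=\prod_{l=1}^j(6/\ell_l)^2,\quad \ell_l=L_{l-1}T_l.
\end{equation}
The \emph{grid} of $\kappa=(j,i)$ is $\mathcal G_\kappa=T_j(\mathbb Z+i/2)\subset\Real/\mathbb Z$. The components of its complement are the \emph{lives} of $\kappa$. A register has a value only when it is \emph{alive}, that is, when the clock $t\in\Real/\mathbb Z$ is off its grid. The register $g_0$ is always alive.

The \emph{host} of $\kappa=(j,i)$ is $g_{\kappa^-}=g_{(j-1,i)}$ if $j\ge2$, and the constant $0$ if $j=1$. Since $\mathcal G_{(j-1,i)}\subset\mathcal G_{(j,i)}$, the host of a living register is alive.

On a life of $\kappa$, let $\hat g_\kappa$ be the value of the target of its level, provided the target is alive on the closure of that life. Otherwise let $\hat g_\kappa=0$. Let $\vartheta\in(0,T_j)$ be the time since the start of the life, and put
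\[
w_\kappa=g_\kappa-\hat g_\kappa,\qquad \underline w_\kappa=3\Lambda_j(2T_j-\vartheta),\qquad \overline w_\kappa=3\Lambda_j(2T_j+\vartheta).
\]
Let $\mathsf Z$ be the zigzag function that equals $(-1)^n$ at each integer $n$ and is linear in between. We impose on every living register of level $j\ge1$ the constraint
\begin{equation}\label{comb}
|w_\kappa|\le\overline w_\kappa,\qquad \sat(w_\kappa/\underline w_\kappa)=\mathsf Z(g_{\kappa^-}/\ell_j).
\end{equation}
It implies $|w_\kappa|\le9\Lambda_jT_j$, and hence $|g_\kappa|\le2$.

Given the lower levels, \eqref{comb} confines $g_\kappa$ to an interval, which is a single point unless the host is a multiple of $\ell_j$. This interval contains the \emph{fresh value} $\hat g_\kappa+\underline w_\kappa\mathsf Z(g_{\kappa^-}/\ell_j)$.

If the host lies in the \emph{cell} $[n\ell_j,(n+1)\ell_j]$, the second condition in \eqref{comb} can be solved for the host:
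\begin{equation}\label{host}
g_{\kappa^-}=\ell_j\Big(n+\frac12-\frac{(-1)^n}{2}\sat\frac{g_\kappa-\hat g_\kappa}{\underline w_\kappa}\Big).
\end{equation}
As a function of the registers, in the maximum norm, the right-hand side has Lipschitz constant at most $\ell_j/\underline w_\kappa\le1/3$.

Let $Y$ be the set of all configurations of the clock and the living registers that satisfy \eqref{comb}. Give it the product topology in the coordinates $t$, $v$ and $|t|_{\mathcal G_\kappa}\,g_\kappa$, the last being $0$ when $\kappa$ is not alive. Define $P_J$ in the same way from the levels at most $J$. These spaces are compact and metrizable, because each constraint involves only living registers, and the coordinate of a register tends to $0$ as $t$ approaches its grid.

Let $\Pi_J:Y\to P_J$ be the projection. Let $S_J:P_J\to Y$ give fresh values to the levels above $J$, one after another. Both maps are continuous, and $S_J\Pi_J$ tends uniformly to the identity.

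\begin{lemma}\label{Lanr}
$Y$ is an absolute neighborhood retract (ANR).
\end{lemma}

\begin{proof}
We use Hanner's criterion \cite[Theorem 7.2]{Ha}. It states that a compact metric space $Y$ is an ANR if, for every $\epsilon>0$, there are an ANR $P$ and maps $Y\to P\to Y$ whose composition is homotopic to the identity with tracks of diameter less than $\epsilon$.

Each $P_J$ is locally semialgebraic, hence locally triangulable, hence an ANR. For $j>J$, deform $S_{j-1}\Pi_{j-1}p$ into $S_j\Pi_jp$ as follows. Move the two registers of level $j$ linearly from their fresh values to their values in $p$, and apply $S_j$. This is possible because each register ranges over an interval.

Concatenate these homotopies, for $j=J+1,J+2,\dots$, on time intervals accumulating at $1$. The $j$-th one agrees with $p$ at all levels below $j$. The result is therefore a homotopy from $S_J\Pi_J$ to the identity that fixes the levels at most $J$. Its tracks are small when $J$ is large.
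\end{proof}

\subsection{Motions}

A \emph{$J$-motion} is a continuous curve $[0,1]\to P_J$ along which the clock advances at unit speed, each register of level $j$ is $L_j$-Lipschitz on each of its lives, and the registers of level $J$ are constant on each of their lives.

\begin{lemma}\label{Lmot}
For each $p\in P_J$ and $a\in[-1,1]$ there is exactly one $J$-motion from $p$ with $v(\tau)=\sat(v(0)+a\tau)$. It depends continuously on $(p,a)$.
\end{lemma}

\begin{proof}
The grids of level $J$ cut $[0,1]$ into finitely many intervals, inside which all registers are alive. We treat them one at a time. At the left end, the living registers are given. The others begin a life, at which moment $\underline w_\kappa=\overline w_\kappa$. By \eqref{comb}, their right limits must be the fresh values. So all initial values are determined.

Along any motion, $|\dot w_\kappa|\le L_j+\Lambda_j\le2\Lambda_j$, whereas $\underline w_\kappa$ decreases at rate $3\Lambda_j$. Once $|w_\kappa|\ge\underline w_\kappa$, this inequality therefore persists for the rest of the life, and the host stays at the same multiple of $\ell_j$. Thus each host remains in any cell that contains its initial value. The registers of levels $1,\dots,J-1$ then solve the system \eqref{host}, for $2\le j\le J$, with fixed integers $n$. The function $v$ and the constants of level $J$ are given. This system is a contraction in the uniform norm, which proves uniqueness.

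For existence, consider the closed set of tuples of functions with the required initial values and Lipschitz constants. The contraction maps this set into itself, because the right-hand side of \eqref{host} then has slope at most
\[
\frac{\ell_j}{2}\cdot\frac{2\Lambda_j+3\Lambda_j}{3\Lambda_jT_j}\le L_{j-1}.
\]
Its fixed point also satisfies $|w_\kappa|\le\overline w_\kappa$, since $\overline w_\kappa$ increases at rate $3\Lambda_j$. At level $1$ the remaining condition is $w_\kappa\ge\underline w_\kappa$, which persists as above. At the right end of the interval, the registers that stay alive still satisfy \eqref{comb}, and the construction continues.

Finally, the coordinates of $J$-motions are uniformly Lipschitz, and a uniform limit of $J$-motions is a $J$-motion. Uniqueness and the Arzel\`a--Ascoli theorem give continuous dependence.
\end{proof}

\subsection{Functions that are differentiable along motions}

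An \emph{elementary function} on $Y$ is a finite sum $E=\phi(t)+\sum_\kappa\phi_\kappa(t)g_\kappa$, where the coefficients are smooth and $\phi_\kappa$ vanishes near $\mathcal G_\kappa$. The sum may include $g_0$. Elementary functions are continuous and separate the points of $Y$. Writing $j(\kappa)$ for the level of $\kappa$, put
\[
E'=\dot\phi+\sum_\kappa\dot\phi_\kappa g_\kappa,\qquad \|E\|=\sum_\kappa L_{j(\kappa)}\max|\phi_\kappa|.
\]
If $E$ involves only levels at most $J$, then along every $J$-motion
\begin{equation}\label{rough}
\Big|E(p(\tau))-E(p(0))-\int_0^\tau E'\Big|\le\|E\|\,\tau.
\end{equation}

\begin{lemma}\label{Lreg}
For every elementary $E$ and every $\epsilon>0$ there are continuous functions $\bar E,\bar E'$ on $Y$, and a constant $C$, such that $|\bar E-E|\le\epsilon$ and:
\begin{itemize}
\item[(a)] $|\bar E(p)-\bar E(\tilde p)|\le C\sup_\kappa|g_\kappa-\tilde g_\kappa|$ whenever $p$ and $\tilde p$ have the same clock;
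\item[(b)] along the images under $S_J$ of $J$-motions, $\bar E(p(\tau))-\bar E(p(0))-\int_0^\tau\bar E'$ tends to $0$ uniformly as $J\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For each term $\phi_\kappa g_\kappa$, choose a large level $j$ with target $\kappa$. Take smooth functions $\theta_0,\theta_1\ge0$ of the clock such that $\theta_0+\theta_1=1$, $\theta_i$ vanishes near $\mathcal G_{(j,i)}$, and $|\dot\theta_i|\le3/T_j$. Replace the term by
\[
\phi_\kappa\,\big(\theta_0\,g_{(j,0)}+\theta_1\,g_{(j,1)}\big).
\]
If $T_j$ is smaller than the distance from the support of $\phi_\kappa$ to $\mathcal G_\kappa$, then on that support the living registers of level $j$ are within $9L_{j(\kappa)}T_j$ of $g_\kappa$. The replacement therefore changes $E$ by at most $9T_j\max|\phi_\kappa|$. It changes $E'$ by at most
\[
9T_j\max|\dot\phi_\kappa|+54L_{j(\kappa)}\max|\phi_\kappa|.
\]
Given $\delta>0$, sufficiently large levels thus yield an elementary $\tilde E$ with
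\[
|\tilde E-E|\le\delta,\qquad \|\tilde E\|\le\delta,\qquad |\tilde E'-E'|\le54\|E\|+\delta.
\]
The sum $\sum_\kappa|\phi_\kappa(t)|$ does not increase.

Iterate with $\delta=2^{-n}\epsilon$, $n\ge1$. We obtain elementary functions $E_n$ such that $\|E_n\|\to0$, and such that $E_n$ and $E_n'$ converge uniformly. Call the limits $\bar E$ and $\bar E'$. Property (a) holds for all $E_n$ with one constant, and so it holds for $\bar E$. For (b), apply \eqref{rough} to $E_n$, first taking $n$ large and then $J$ large.
\end{proof}

\subsection{The embedding}

Since $C(Y)$ is separable, Lemma \ref{Lreg} gives a sequence of pairs $(\bar E_i,\bar E_i')$, $i\ge1$, such that the $\bar E_i$ separate points. Scale them so that $|\bar E_i|$, $|\bar E_i'|$ and the constant in (a) are at most $2^{-i-1}$. Then
\[
d_Y(p,\tilde p)=\sum_i|\bar E_i(p)-\bar E_i(\tilde p)|
\]
is a metric on $Y$.

\begin{lemma}\label{Lcov}
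For $\epsilon=T_{J+1}$, the space $Y$ is covered by $O(\epsilon^{-17/4})$ sets of $d_Y$-diameter $O(\epsilon)$, with constants independent of $J$.
\end{lemma}

\begin{proof}
Fix a clock value off all grids. Classify the points with this clock by the cells of the hosts of the registers of levels $2,\dots,J$, and by intervals of length $\epsilon$ containing $v$, $g_{(J,0)}$ and $g_{(J,1)}$. There are $O(C_J\epsilon^{-3})$ classes.

For two points in one class, let $\Delta$ be the largest difference between corresponding registers of level at most $J$. By \eqref{host}, $\Delta\le\max\{\epsilon,\Delta/3\}$, so $\Delta\le\epsilon$. Each register of level $j>J$ is within $9T_j$ of $\hat g_\kappa$. Hence all corresponding registers differ by at most $\epsilon+18\sum_{j>J}T_j\le28\epsilon$. By Lemma \ref{Lreg}(a), each class has diameter $O(\epsilon)$.

Now take $O(1/\epsilon)$ clock values off all grids, with consecutive ones at most $\epsilon$ apart. Given $p\in Y$, follow a $J'$-motion from $\Pi_{J'}p$ up to the next of these values, and apply $S_{J'}$. For large $J'$, Lemma \ref{Lreg}(b) shows that the resulting point is within $2\epsilon$ of $p$. The $2\epsilon$-neighborhoods of all the classes therefore cover $Y$. Finally, $C_J\le\epsilon^{-1/4}$ by \eqref{Tj}.
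\end{proof}

Let $\mathbf c_i$ be independent and uniformly distributed in $[-1,1]^9$, and put $\iota=\sum_i\mathbf c_i\bar E_i$. This map takes values in $[-\frac12,\frac12]^9$ and is $3$-Lipschitz for $d_Y$. We claim that it is almost surely injective.

Fix $i$ and $\delta>0$, and consider the pairs $(p,\tilde p)$ with $|\bar E_i(p)-\bar E_i(\tilde p)|\ge\delta$. By Lemma \ref{Lcov}, they fall into $O(\epsilon^{-17/2})$ sets of diameter $O(\epsilon)$. Choose one pair in each set. If $\iota$ identifies some pair in a set, then the images of the chosen pair are within $O(\epsilon)$ of each other. Conditioning on all the vectors except $\mathbf c_i$ shows that this has probability $O((\epsilon/\delta)^9)$. The total probability is $O(\epsilon^{1/2}\delta^{-9})$, which tends to $0$ as $J\to\infty$. A countable union over $i$ and $\delta$ proves the claim.

Fix an injective $\iota$, and put $X=\iota(Y)$. By Lemma \ref{Lanr}, $X$ is a retract of a neighborhood, which gives $\rho$ and $U$. On $X$ define
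\[
F=\Big(\sum_i\mathbf c_i\bar E_i'\Big)\circ\iota^{-1},\qquad \gamma=v\circ\iota^{-1},
\]
and extend these to bounded uniformly continuous maps with $|\gamma|\le1$.

Let $\Theta_J(x,\tau,a)$ be the image under $\iota\circ S_J$ of the position at time $\tau$ of the $J$-motion from $\Pi_J\iota^{-1}(x)$ with slope $a$. This map is continuous by Lemma \ref{Lmot}, and
\[
\gamma(\Theta_J)=\sat(\gamma(x)+a\tau),\qquad
\Big|\Theta_J(x,\tau,a)-x-\int_0^\tau F(\Theta_J)\Big|\le\delta_J,
\]
where $\delta_J\to0$ by Lemma \ref{Lreg}(b). Define
\[
\Psi_j(x,\mu,a)=\rho\big(\Theta_J(x,\mu2^{-j},a)-\Theta_J(x,0,a)+x\big),
\]
with $J$ large depending on $j$. Then $\Psi_j(x,0,a)=x$. As $J\to\infty$, the difference between $\Psi_j$ and $\Theta_J(x,\mu2^{-j},a)$ tends uniformly to $0$. For $J$ large enough, \eqref{step1} and \eqref{step2} hold with $\epsilon_j=\varpi\big((\sup|F|+1)2^{-j}\big)+2^{-j}$, where $\varpi$ is a modulus of continuity of $F$. This proves Proposition \ref{P1}. \qed

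\section{Proofs}

\subsection{Proof of Lemma \ref{L1}}

Put $p=v+d$ and $w=4\sq\chi$, so that $W=\max\{|p-w/2|,\frac{15}{32}|w|\}$. Suppose $w>0$; the case $w<0$ is symmetric. Then $\dot w=8b(p-w)/w$ with $b\in[\frac12,2]$, and $|\dot p|\le\frac32$. Almost everywhere, one of three cases applies.
\begin{itemize}
\item If $W=p-w/2$, then $p\ge\frac{31}{32}w$, so $\dot w\ge-\frac12$. Also $v>-\frac12$, so $\dot v=-1$ and $\dot p\le-\frac12$. Hence $\dot W\le-\frac14$.
\item If $W=\frac{15}{32}w$, then $p\le\frac{31}{32}w$, so $\dot w\le-\frac18$ and $\dot W\le-\frac{15}{256}$.
\item If $W=w/2-p$, then $p\le w/32$, so $\dot w\le-\frac{31}{8}$ and $\dot W\le-\frac7{16}$.
\end{itemize}
A time with $\chi=0$ and $W>0$ has $p\ne0$, and is therefore an isolated zero of $\chi$. So the continuous function $W$ decreases at rate at least $1/20$ while it is positive. \qed

\subsection{The effect of a window}\label{Swin}

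In this and the next two subsections, $s>0$, and both $s$ and $|x|_X$ are small. We write $\tau=\tau(s)=2^{-J}$. Implied constants may depend on $\Gamma$, but not on the solution, on $\nu$ or on $\psi$. From \eqref{vis},
\begin{equation}\label{sdot}
-\frac s2+\Gamma A\le\dot s\le\Gamma+\frac1{2s},\qquad |\dot x|\le C_1:=\sup|F|+1.
\end{equation}
By \eqref{sj}, $\tau\le2s^4$. In a time $O(\tau)$, the alarm level therefore varies by $O(\tau^{3/4})$, whereas the nearby nodes $s_j$ are at least a constant times $\tau^{1/4}$ apart. So, in such a time, $s$ meets at most one node and each $\mu_j(s)$ varies by $O(\tau^{1/2})=O(s^2)$. This has the following consequences.

\begin{itemize}
\item[(F1)] Active windows near the current time have level within $7$ of $J$. For these levels, $\epsilon_j=O(s^2)$. Also $\varpi(O(\tau))=O(s^2)$.
\item[(F2)] Consecutive active windows are separated by \emph{gaps} of length at least $2^{-9}\tau$, during which all registers are constant. Every interval of length $2\tau$ contains a complete window, for instance one of level $J$.
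\item[(F3)] If $\mu_j(s)\ne0$ at some time within $2^{-j}$ of a window of level $j$, that window is complete. If $\mu_j^{[2]}(s)\ne0$ at some time in a window of level $j$, then $\mu_j^{[4]}(s)=1$ throughout it.
\end{itemize}

Consider a scalar equation $\dot y=\pi(t)\sq(y^*(t)-y)$, with $\pi\ge0$, $\int\pi=3$, and $y,y^*\in[-1,1]$. The distance from $y$ to the range of $y^*$ has derivative at most $-\pi$ times its square root. Since $3>2\sqrt2$, it is zero at the end.

By (F3), an active window of level $j$ thus acts in one of two ways. If $\mu_j^{[2]}(s)$ vanishes throughout it, $\xi$ does not change. Otherwise, each component of $(\xi',\mu',a')$ ends the first half at a value taken during that half by the quantity toward which it is pulled. In the second half these registers are constant, and each component of $\xi$ moves monotonically toward that of $H_j(\xi',\mu',a')$. It reaches that value if the window is complete.

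Call an active window \emph{regular} if $\xi\in X$ at its start and $\nu(s)(\hat\xi-\xi)=0$ during its first half. A regular window replaces $\xi$ by
\begin{equation}\label{update}
\xi^+=\Psi_j(\xi,\mu,a)\in X,
\end{equation}
where $\mu$ and $a$ are values taken in the window by $\mu_j(s)$ and $-\sat(\chi/s)$. This is true even if the window is not complete, since then $\mu=0$ by (F3) and $\xi$ does not move. During a regular window, $\xi$ varies by $O(\tau)$.

\subsection{Proof of Proposition \ref{P2}}

Put $C_0=16C_1$, and choose $\Gamma$ with $2^{-9}\Gamma-3\ge6C_0$. We consider times after $t_0$ and before the first lock, and only as long as $s\le r_{k-1}$ and $t\le t_0+r_{k-1}$. If $r_0$ is small, Section \ref{Swin} applies throughout.

\emph{Step 1: the alarm level rises.} We claim that $A=1$ throughout at least one of the two gaps adjacent to any complete window. Suppose $A<1$ at some time in the preceding gap. Then $m\le3s$ during the first half of the window, so $\hat\xi=\xi\in U$. The window therefore ends with $\xi\in X$. As there is no lock, $m>3s$ at that time. Hence $m\ge2s$, and $A=1$, throughout the next gap.

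Every interval of length $6\tau$ contains a complete window together with its two gaps. By \eqref{sdot} and (F2), $s$ gains at least $6C_0\tau$ across such an interval. So, for $t\le t'$,
\begin{equation}\label{rise}
s(t')\ge s(t)+C_0(t'-t)-O\big(\tau(s(t'))\big).
\end{equation}

\emph{Step 2: one window keeps small quantities small.} The description in Section \ref{Swin} and the uniform continuity of $\rho$ give a nondecreasing function $\bar\rho$, with $\bar\rho(r)\ge r$ and $\bar\rho(r)\to0$ as $r\to0$, that has the following property. If $s$, $|x|_X$ and $m$ are at most $r$ at the start of an active window, they are at most $\bar\rho(r)$ from its end to the start of the next one. Indeed, any value of $\xi'$ that is used is within $O(r)$ of $x$, and hence of $X$.

If the window is complete and $\nu=1$ throughout it, the hypothesis on $m$ is unnecessary. In that case $\xi'$ is read from $\hat\xi$, which is within $10s$ of $x$, and $\xi$ is entirely overwritten. The function $\bar\rho$ does not depend on $\nu$.

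\emph{Step 3: the registers are cleared.} Suppose that $s$ reaches $3r_k$, for the first time at $t^*$. Write $\tau_k=\tau(3r_k)$. By \eqref{rise} and \eqref{sdot}, $|x|_X\le2r_k$ up to $t^*$. There is a complete window in $[t^*-2\tau_k,t^*]$, and $\nu=1$ throughout it.

By \eqref{rise}, $s>3r_k+\tau_k$ at all times later than $t^*+O(\tau_k)$. Let $t^{**}$ be the end of the first complete window after that. By (F2), the number of active windows from the first of these two complete windows to the second is at most a constant $N$, independent of $k$ and $\nu$. Step 2 gives, at time $t^{**}$,
\[
\xi\in X,\qquad m\le m_k,\qquad s\le m_k,\qquad\text{where}\quad m_k=\bar\rho^{\,N}(3r_k),
\]
and $\bar\rho^{\,N}$ is the $N$-th iterate. We choose the sequence $r_k$ inductively so that $2m_k\le r_{k-1}$.

\emph{Step 4: the lock.} After $t^{**}$ we have $\nu=0$, so all active windows are regular. One of level $j$ moves $\xi$ by at most $C_12^{-j}$, and at most $15$ levels are active at a time. With \eqref{sdot} and \eqref{rise}, this gives
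\[
m(t)\le m_k+C_0(t-t^{**})+O(\tau)\le m_k+s(t)+O(\tau).
\]
Hence the regulator locks at the end of any active window at which $s\ge m_k$. So $s$ cannot reach $2m_k$, and in particular cannot reach $r_{k-1}$, before the lock. By \eqref{rise}, the lock occurs before time $t_0+r_{k-1}$. \qed

\subsection{Proof of Proposition \ref{P3}}

We work after $t_1$, as long as $m\le10s$ and $s\le s^*$. Then $\hat\xi=\xi$, all active windows are regular, and $|x|_X\le m+O(\tau)\le11s$.

Attach to each window of level $j$ the interval $I$ of length $2^{-j}$ that starts with it. For each $j$, these intervals tile the time axis. By \eqref{update}, \eqref{step1} and (F1), an active window satisfies
\[
\xi^+-\xi=\int_I\mu_j(s)F(\xi)\,dt+O(2^{-j}s^2).
\]
For an inactive window, $\mu_j(s)=0$ on $I$ by (F3). Boundedly many intervals attached to active windows overlap at any time, and $\sum_j\mu_j=1$. Moreover, $\dot s\ge-s/2$ bounds the values of $s$ during the preceding unit of time by $2s$. Summing over windows, with end terms $O(\tau)$, we obtain
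\begin{equation}\label{riem}
\xi(t)-\xi(t')-\int_{t'}^tF(\xi)=O\big(s(t)^2\big)\qquad\text{for }0\le t-t'\le1.
\end{equation}
The same argument shows that the sum of $\mu2^{-j}$ over the active windows in $[t',t]$ equals $t-t'+O(s(t)^2)$.

We have $\frac d{dt}(\xi-x)=-(\xi-x)+\dot\xi-F(\xi)$. Variation of constants, an integration by parts and \eqref{riem} give
\[
m(t)\le e^{-(t-t')}m(t')+O(s^*s(t))\qquad\text{for }0\le t-t'\le1.
\]
Iterate this, using $s(t-n)\le e^{n/2}s(t)$. If $s^*$ is small enough, then
\[
m(t)\le3e^{-(t-t_1)}s(t_1)+s(t)/2\le4s(t).
\]
In particular, $A=0$ whenever $s(t)\ge6e^{-(t-t_1)}s(t_1)$. At such times
\[
\dot\sigma\le-\sigma+\psi+(11s)^4\le-\sigma/2+\psi.
\]
This holds at every time at which $\sigma$ exceeds the right-hand side of \eqref{sest}, so \eqref{sest} follows by comparison. It gives $s^2\le(0.36+0.25)s^{*2}$. Neither of the bounds $m\le10s$ and $s\le s^*$ is thus ever reached, and the estimates hold for all $t\ge t_1$.

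For \eqref{West}, let $\epsilon_0(S)$ be the supremum of
\[
W(t)-\max\{W(t')-(t-t')/20,\ 0\}
\]
over all $b$, $d$, $\psi$ and all pieces of solutions as above with $0\le t-t'\le1$ and $s\le S$. We claim that $\limsup_{S\to0}\epsilon_0(S)\le0$.

Take a sequence of such pieces with $S\to0$. The functions $\chi$ and $d$ are uniformly Lipschitz. By \eqref{step2}, \eqref{update} and the estimate of $\sum\mu2^{-j}$, the functions $v=\gamma(\xi)$ are $1$-Lipschitz up to an additive error $O(S^2)$. A subsequence of $(\chi,v,d)$ therefore converges uniformly, after translation in time.

The limit satisfies the inclusion for $\dot\chi$, whose right-hand side is continuous and convex-valued. Consider a compact interval on which the limit has $\chi>0$ and $v>-1$. There, eventually, $a=-1$ in every window and the saturation in \eqref{step2} is inactive. So $\dot v=-1$ in the limit. The case $\chi<0$ is symmetric. The limit is thus an ideal motion, and Lemma \ref{L1} proves the claim.

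Choose a class-$\mathcal K$ function $\epsilon\ge\epsilon_0$, and reduce $s^*$ so that $\epsilon(s^*)\le1/40$. Then
\[
W(t'+1)\le\max\{W(t')-1/40,\ \epsilon(S)\}.
\]
Iterating this and treating the last fractional interval gives \eqref{West}. \qed

\subsection{Proof of Theorem \ref{T2}}

Since $|\gamma+d|\le\frac32<4$, the set $|\chi|\le1$ is forward invariant, and $|u|\le5$ on it. Near $\mathcal S$, the variables $\chi$, $d$, $x$ and $\sigma$ have bounded speed. It suffices to prove that the solutions are bounded, and that $D=0$ is uniformly stable and uniformly attractive.

\emph{Before the lock.} Condition \eqref{cusp} holds from a time $t_a\le2|\eta(0)|_{\mathcal S}^{1/2}$ on. Since $\dot\sigma\ge-\sigma$, once $\sigma$ is positive it stays positive. Let $t_0\in[t_a,\infty]$ be the infimum of the times after $t_a$ at which $\sigma>0$.

If $t_0>t_a$, then $\sigma\equiv0$ on $[t_a,t_0)$. The equation for $\sigma$ forces $\chi=0$ and $x\in X$ there. Then \eqref{scalar} forces $\gamma(x)+d=0$. So $D=0$ on that interval.

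If $t_0<\infty$, apply Proposition \ref{P2} from a time slightly after $t_0$. When $M$ is a small enough neighborhood of $\mathcal S$, the regulator locks at a time $t_1\le t_0+1$ with $s(t_1)\le s^*/10$.

If $D(0)$ is small, we may take $k$ large in Proposition \ref{P2}. Then $t_a$, $t_1-t_0$ and $\max_{[0,t_1]}s$ are small. Recall that $\varrho(\eta,0)=\gamma(\hat\xi)$ with $|\hat\xi-x|\le10s$. It follows that $\sup_{[0,t_1]}D$, $s(t_1)$ and $W(t_1)$ all tend to $0$ with $D(0)$, uniformly over solutions.

\emph{Stability.} Let $S=\sup_{t\ge t_1}s\le s^*$. By \eqref{West}, $|\chi|\le W\le W(t_1)+2\epsilon(S)$ after $t_1$. Then \eqref{sest} and \eqref{psi} give
\[
S^2\le36s(t_1)^2+2\psi(2W(t_1))+S^2/4.
\]
So $S$ and $\sup_{t\ge t_1}W$ tend to $0$ with $D(0)$. After $t_1$, the quantity $D$ is bounded by a class-$\mathcal K$ function of $s+W$, by Proposition \ref{P3} and \eqref{cusp}. This proves boundedness and uniform stability. In particular, if $D$ vanishes at some time, it vanishes from then on.

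\emph{Attractivity.} If $t_0>t_a$, then $D=0$ after $t_a$. Otherwise $t_1\le t_a+1$. Suppose that $s\le S\le s^*$ after some time $t'\ge t_1$. Since $W\le4$, \eqref{West} gives $W\le2\epsilon(S)$ after $t'+160$, and so $\psi(|\chi|)\le S^2/8$ there. By \eqref{sest}, $s^2\le S^2/2$ after a further time that depends only on $S$. Iterating, $s$ and $W$ tend to $0$ uniformly, and so does $D$. \qed

\subsection{Proof of Theorem \ref{T1}}

By (a$_1$) and the converse Lyapunov theorem \cite{TP}, there is a smooth function $V\ge0$ on the domain of attraction of $\mathcal A$ that has compact sublevel sets, vanishes exactly on $\mathcal A$, and satisfies $\frac{\partial V}{\partial z}f(z,\alpha(z))\le-V$. Let $V_0=1+\max_ZV$, and let
\[
K=\{(z,\zeta):V(z)\le V_0+1,\ |\chi|\le R\}.
\]
There is a constant $C>0$ such that, in $K$, the plant \eqref{pert} satisfies
\begin{equation}\label{Vdot}
\dot V\le-V+C(|\chi|+|\Delta_1|).
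\end{equation}
Put $\delta=1/(2C)$.

Write $\dot\chi=\bar q+bu$, where $b=1+\Delta_3$ and $\bar q=q+\Delta_2-\frac{\partial\alpha}{\partial z}(f+\Delta_1)$. In the time $\lambda t$, the pair $(\chi/R,\eta)$ obeys the closed loop of Theorem \ref{T2}, with
\[
d=\frac{\bar q}{\lambda Rb}.
\]
In $K$, the function $\bar q/b$ is bounded and Lipschitz, uniformly over admissible perturbations. Also $\dot z=O(1)$ and $\dot\zeta=O(\lambda)$. So $d$, and its Lipschitz constant in the time $\lambda t$, are both $O(1/\lambda)$.

For large $\lambda$, Theorem \ref{T2} therefore applies as long as the solution stays in $K$. The solution cannot leave $K$ through $|\chi|=R$, where the field points inward. We obtain $|\chi(t)|\le R\beta(D(0),\lambda t)$, with $D(0)$ bounded by a universal constant. For $V(z(0))\le V_0$, \eqref{Vdot} then gives
\begin{equation}\label{Vest}
V(t)\le e^{-t}V(0)+C\sup|\Delta_1|+CR\int_0^te^{-(t-t')}\beta(D(0),\lambda t')\,dt'.
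\end{equation}
The last term tends to $0$ uniformly in $t$ as $\lambda\to\infty$. For large $\lambda$ it is less than $\frac12$, so $V<V_0+1$ and the solution never leaves $K$. This proves boundedness and the uniform convergence of $\chi$.

Suppose the perturbation does not depend on $t$. By \eqref{Vest}, the $\omega$-limit set of the compact set $\{V\le V_0,\ |\chi|\le R\}\times M$ lies in $\{V\le\frac12,\ \chi=0\}\times\mathcal S$, and hence in the interior of that compact set. An $\omega$-limit set with this property is asymptotically stable \cite[Corollary 7.7]{GST}, and it attracts the given set uniformly. This completes the proof of (ii).

Without perturbation, \eqref{Vest} shows that $V=0$ on this limit set. There $z\in\mathcal A$ and $\chi=0$, so $e=0$ by (a$_2$). This proves (i). \qed

\end{document}
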